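\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2.6em,itemsep=0pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The Tan--Teh conjecture for large trees:\\ rigid covers, path-like trees, and long legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tan and Teh [Appl.\ Math.\ Comput.\ 385 (2020), 125447] conjectured that a tree with $\ell<m$ leaves and at most $m^2+\ell-2$ vertices can be burned in $m$ rounds. The bound would be sharp for every $\ell$, and it has been verified for spiders and double spiders. We prove the conjecture for all sufficiently large $m$ and all $\ell<m$.

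A rigidity lemma for weighted ball covers of metric trees shows that a counterexample either consists mostly of a few paths or has almost $m$ legs of length almost $m$. We burn trees of the first kind by a random layout and a variant of the grasshopper problem. For trees of the second kind, we reduce the problem to placing a few of the largest and smallest balls, and we solve that problem exactly.
\end{abstract}

\section{Introduction}

In the graph burning process, one new fire is lit in each round, and the existing fires advance along one edge. The burning number $b(G)$ is the number of rounds needed to burn $G$. Equivalently, it is the least $m$ for which $V(G)$ can be covered by balls of radii $0,1,\ldots,m-1$. We call $G$ \emph{$m$-burnable} if $b(G)\le m$.

Bonato, Janssen, and Roshanbin~\cite{BJR} conjectured that every connected graph of order at most $m^2$ is $m$-burnable, and they reduced this Burning Number Conjecture to trees. Bessy et al.~\cite{Bessy}, Land and Lu~\cite{LandLu}, and Bastide et al.~\cite{Bastide} proved upper bounds of the form $c\sqrt n+O(1)$ for connected graphs of order $n$. Norin and Turcotte~\cite{NT} then obtained $(1+o(1))\sqrt n$. The exact bound has been proved for spiders~\cite{BL,Das}, caterpillars~\cite{Hiller,Liu}, trees without vertices of degree two~\cite{Murakami}, combs~\cite{Peca}, and rakes~\cite{Rakes}.

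Tan and Teh proposed a finer statement, in which every leaf beyond the second allows one more vertex.

\begin{conjecture}[Tan--Teh, Conjecture~4.1~\cite{TT1}]\label{conj}
Let $m>\ell\ge2$. Every tree with $\ell$ leaves and at most $m^2+\ell-2$ vertices is $m$-burnable.
\end{conjecture}

Neither hypothesis can be relaxed. A path of order $m^2+1$ with $\ell-2$ additional leaves is not $m$-burnable. Nor is the spider with $m$ legs of length $m$, which has $m^2+1$ vertices. Tan and Teh proved Conjecture~\ref{conj} for spiders~\cite{TT1}, and later for trees with just two branch vertices, these being adjacent~\cite{TT2}. We prove it for all but finitely many $m$, with no restriction on the shape of the tree.

\begin{theorem}\label{main}
There is an integer $m_0$ such that, whenever $m\ge m_0$ and $2\le\ell<m$, every tree with $\ell$ leaves and at most $m^2+\ell-2$ vertices is $m$-burnable.
\end{theorem}

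The proof has three parts. First, linear programming duality assigns prices to the radii so that almost every piece of a counterexample is expensive to cover. We show that only paths and equal-arm stars are expensive in the limit. Second, we treat trees that consist mostly of a few paths. Here the difficulty is to keep the ends of the balls away from the short side branches. Third, we treat trees with almost $m$ long legs. Nearly every ball must then finish a leg, and a small ball can do so only with help from a large one. The case $\ell=m-1$ has no slack and needs an exact argument.

Two results on metric trees are used as cited inputs: the two-ball lemma of Norin and Turcotte~\cite{NT} and the exact random-cover theorem of Wu and Lu~\cite{WL}. Cutting a tree into many pieces and combining fractional covers of the pieces is also an idea from~\cite{NT}. Lemma~\ref{domino} adapts the standard inductive solution of the grasshopper problem; see K\'os~\cite{Kos} for that problem. The rigidity lemma, the random layout, and the analysis of trees with long legs are the contribution of this paper.

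Our argument uses compactness, and we do not compute $m_0$. Conjecture~\ref{conj} remains open for $m<m_0$.

Section~\ref{s2} proves the structural dichotomy, and Section~\ref{s3} deals with its first alternative. Section~\ref{s4} reduces the second alternative to finding a suitable partial cover. Section~\ref{s5} constructs these partial covers and proves Theorem~\ref{main}.

\section{Preliminaries and a structural dichotomy}\label{s2}
\subsection{Notation and cited results}

We write $B(v,r)$ for a closed ball and call $2r+1$ its \emph{volume}. The radii $0,\ldots,m-1$ have total volume $m^2$. A \emph{branch} at $v$ is a component of $T-v$. In a tree that is not a path, the \emph{leg} of a leaf is the path from it to the nearest vertex of degree at least three. The length of a metric tree $S$ is denoted by $|S|$.

We use three standard facts. Pairwise intersecting balls of a tree have a common vertex. In a metric tree, the least number of balls of radius $s$ in a cover equals the largest number of points with pairwise distances greater than $2s$. Finally, if at least $g$ edges of a tree are marked, then its edges can be partitioned into subtrees with between $g$ and $3g$ marked edges each.

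Subtrees of an $m$-burnable tree are $m$-burnable. After lengthening a leg, we may therefore assume that $T$ is \emph{admissible}: it has $\ell<m$ leaves and exactly $n=m^2+\ell-2$ vertices. Throughout, $m$ is large in terms of all fixed constants.

\begin{theorem}[Wu--Lu, Theorem~1.3~\cite{WL}]\label{WL}
Let $S$ be a finite metric tree with $|S|\ge2s>0$. There is a random finite cover of $S$ by balls in which the expected number of radii in any Borel set $X$ is at most $|S|s^{-2}$ times the Lebesgue measure of $X\cap[0,s]$.
\end{theorem}

\begin{lemma}[Norin--Turcotte, Lemma~3.3~\cite{NT}]\label{NT}
Suppose that a metric tree of length $L\ge l$ is the union of two subtrees of length at most $l$ that meet in one point. There is a number $0\le a\le\min\{l/2-L/4,L/12\}$ such that, with $A=L/4+a$ and $B=L/4-3a$, two balls of radii $B-x$ and $A+x$ cover the tree for every $0\le x\le B$.
\end{lemma}

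\subsection{Rigidity}

Given $f:[0,1)\to[0,\infty)$, let $\cost(S)$ be the infimum of $\sum_if(r_i)$ over all finite covers of the metric tree $S$ by balls of radii $r_i<1$.

\begin{lemma}\label{rigid}
Let $f$ be nondecreasing and right-continuous, with $\int_0^1f\le1$. Let $U$ be a finite metric tree with $|U|\ge20$ and $\cost(U)\ge|U|$. Then either $U$ is a path and $f(0)=0$, or $U$ is a star whose arms all have length $f(0)\in(0,1]$.
\end{lemma}

\begin{proof}
Put $\psi(s)=\int_0^sf-s^2$. Theorem~\ref{WL} gives
\[
 \cost(S)\le|S|\bigl(1+\psi(s)/s^2\bigr)\qquad(0<s\le\min\{1,|S|/2\}).
\]
Taking $S=U$ shows that $\psi\ge0$, and hence $\psi(1)=0$. Let $y$ be the infimum of the positive zeros of $\psi$. Every nontrivial subtree of length at least $2y$ costs at most its length.

Suppose that $y=0$. Then $f(0)=0$, and $f(s)\ge|B(v,s)|$ for every ball, because the rest of $U$ costs at most its length. A branch point would give $f(s)\ge3s$ for small $s$, whereas $\psi$ has arbitrarily small zeros. Hence $U$ is a path.

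Now let $y>0$. Call a subtree \emph{pendant} if the closure of its complement is connected. A pendant subtree of length at most $|U|-2$ costs at least its length. For $0<s<y$, the mean of $f$ on $[s,y]$ is less than $s+y$. Thus $f<2y$ on $[0,y)$, and every pendant subtree with length in $[2y,|U|-2]$ has diameter at least $2y$. Also, no pendant path of length $2y$ is attached at its end, since its terminal pieces would give $f(s)\ge2s$ on $[0,y)$.

We claim that a pendant subtree $S$ of length $L\ge2y$ is a path of length $2y$ if it is the union of two subtrees shorter than $2y$ that meet in one point. Apply Lemma~\ref{NT}; then $A<y$. The diameter bound gives $C=A+B-y\ge0$. Average the price of the two balls over $0\le x<y-A$. The mean of $f$ on $[C,B]$ is at most its mean on $[C,A]$, and $C+2A+y=L$. Therefore
\[
 L\le\cost(S)\le L-\frac{\psi(C)}{A-C}-\psi(A)\left(\frac1{y-A}-\frac1{y-A+4a}\right).
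\]
This forces $C=a=0$. Hence $L=2y$, and the diameter bound proves the claim.

Root $U$ at a leaf, and let $v$ be a deepest point with length at least $2y$ below it. Each branch below $v$ is shorter than $2y$, since one of length $2y$ would be a path attached at its end. Take the longest branches until their total length reaches $2y$. By the claim, the two longest are paths of lengths $a\ge b$ with $a+b=2y$.

For $0<s<y/2$, cover the end of the longer path by a ball of radius $s$, and cover the remainder of the two paths by a ball of radius $y-s$. The second ball reaches a distance $\min\{a-2s,b\}>0$ from $v$ in every direction. The price $f(s)+f(y-s)$ is at least $2y$ and has mean $2y$, so it equals $2y$ almost everywhere. There must be a third branch below $v$; otherwise we could also cover a piece of the edge above $v$ at this price. Its length $c\le b$ equals $a$, since otherwise it is covered for small $s$. Thus $a=b=c=y$, and the third branch is a path by the claim. Covering all three branches gives $f(y-s)+2f(s)\ge3y$. Hence $f(s)\ge y$ for almost every $s<y/2$, and $\psi(y)=0$ gives $f=y$ on $[0,y)$.

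For every $s<y$, a cover of $U$ by balls of radius $s$ therefore needs at least $|U|/y$ balls. By compactness, $U$ has at least $|U|/y$ points with pairwise distances at least $2y$. Their open balls of radius $y$ are disjoint, and each has length at least $y$. So each is a segment of length $y$ that starts at a leaf and contains no branch point, and their closures cover $U$. Thus $U$ is a star.
\end{proof}

\subsection{The two alternatives}

\begin{proposition}\label{dich}
Let $0<\eps<1$ and let $m$ be large. If an admissible tree $T$ is not $m$-burnable, then one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some subtree with at most $\eps m$ leaves contains all but $\eps m^2$ vertices of $T$.
\item At least $(1-\eps)m$ legs of $T$ have length at least $(1-\eps)m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with $m\to\infty$. Put $K=\lceil20/\eps\rceil$. Partition the edges of $T$ into subtrees $U_1,\ldots,U_p$ with between $Km$ and $3Km$ edges, and regard them as metric trees with edge length $1/m$. Then $p\le(m+1)/K$. There are fewer than $2p$ incidences between pieces and vertices shared by several pieces. Hence the pieces have at most $(1+3/K)m$ leaves in total.

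Let $J=\lfloor m^{1/4}\rfloor$, and consider covers of the pieces with radii $j/J$, where $1\le j\le J-2$. Any $3KJ$ such balls can cover a closed walk around a piece, so we consider only covers with at most $3KJ$ balls. A ball of radius $j/J$ can be replaced by a ball of $T$ with any integer radius in $[jm/J+1,(j+1)m/J+1)$. These ranges are disjoint subsets of $[0,m)$, and each contains at least $m/J-1$ integers.

Put $h=m/J-1-3KJ^2$. Suppose that we can choose a convex combination of covers for each piece so that every radius is used at most $h$ times in total. A vertex of this linear program is fractional on at most $J$ pieces. Rounding those pieces uses each radius at most $3KJ^2$ more times, and so burns $T$.

The program is therefore infeasible. Farkas' lemma gives prices $\pi_j\ge0$ such that the cheapest covers of the pieces have total price greater than $h\sum_j\pi_j$. Replacing $\pi_j$ by $\min_{i\ge j}\pi_i$ preserves this property. Normalize so that $\sum_j\pi_j=J$, and put $f_m(s)=\pi_{\lceil sJ\rceil}$ on $(0,1-2/J]$. This function is nondecreasing and has integral one. With respect to $f_m$, the pieces have total cost at least $(1-o(1))m$. By Theorem~\ref{WL}, each $U_i$ costs at most $(1+o(1))|U_i|$. Hence all but $o(m)$ pieces cost at least $|U_i|-o(1)$.

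Call such a piece \emph{typical} if it also has at most $K^2$ leaves. The other pieces have total length at most $(6/K+o(1))m$. By Helly's selection theorem, we may assume that $f_m$ converges pointwise on $(0,1)$. Let $f$ be the right-continuous version of the limit; then $\int_0^1f\le1$. Any sequence of typical pieces has a subsequence with a fixed topological type and convergent segment lengths. Its limit $U$ satisfies $\cost(U)\ge|U|$, because a cover of $U$ with slightly enlarged radii covers the nearby pieces. Lemma~\ref{rigid} applies to every such limit.

If $f(0)=0$, every typical piece contains a path that omits only $o(1)$ of its length. The subtree spanned by the ends of these paths satisfies (i).

If $f(0)=y>0$, every typical piece consists, up to length $o(1)$, of arms of length $y\le1$ that end in leaves of the piece. There are at least $(1-7/K)m/y$ arms. Counting leaves gives $y\ge1-10/K$ and shows that at most $10m/K$ leaves of pieces are not ends of arms. Remove length $o(1)$ from the inner end of each arm. What remains lies in a leg of $T$, unless it contains a shared vertex or carries a short side branch with one of those other leaves. Thus $T$ has at least $(1-20/K)m$ legs of length at least $(1-11/K)m$, and (ii) holds.
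\end{proof}

\section{Path-like trees}\label{s3}

Root an admissible tree $T$ at an end of a longest path $P_1$. Partition the other vertices into paths $P_2,\ldots,P_{\ell-1}$, each running from a child of a previously chosen vertex to a deepest leaf below it. Let $P_i$ have $b_i$ vertices, and put $E=\sum_{i\ge2}(b_i-1)$. Then $b_1=m^2-E$. Given a subtree $H$, a \emph{hair} is a component of $T-H$. Its \emph{base} is its neighbor in $H$, and its \emph{height} is the largest distance from the base to one of its vertices.

\subsection{Small excess}

A \emph{domino} is a set of two consecutive integers. We use the following variant of the grasshopper problem, which was Problem~6 of the 2009 International Mathematical Olympiad~\cite{Kos}.

\begin{lemma}\label{domino}
Let $q\ge2$ distinct odd positive jump lengths and at most $q-2$ dominoes be given. From any starting point, the jumps can be ordered so that no landing point before the last lies in a domino.
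\end{lemma}

\begin{proof}
Start at $0$ and use induction on $q$. We may assume that there is a first domino $\{x,x+1\}$. Let $a$ be the longest jump.

Suppose that $x\ge a-1$. Make the jump $a$ first, and order the other jumps by induction so as to avoid the other dominoes. If some landing point before the last is blocked, let the $j$th be the last such point. It is at most $x+1$. Move $a$ to place $j+1$. The first $j$ landing points are now less than $x$, and the later ones are unchanged.

Suppose that $x+1<a$. If $a$ is not blocked, jump there and use induction. Otherwise consider the $q-1$ sets $\{b,b+a\}$, where $b$ is another jump. Each domino meets at most one of them, so one set is unblocked. The jumps $b,a$ then pass two dominoes, and induction finishes the proof.
\end{proof}

\begin{proposition}\label{small}
If $m$ is large and $E<m/100$, then $T$ is $m$-burnable.
\end{proposition}

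\begin{proof}
Take $H=P_1=v_1\cdots v_{b_1}$, and prolong this path as needed. A ball of volume $a$ acts as a jump from position $x$ to $x+a$, covering $v_{x+1},\ldots,v_{x+a}$. A hair of height $h$ based at $v_u$ is covered if one jump covers $v_{u-h},\ldots,v_{u+h}$. We say that it blocks the positions $u-h,\ldots,u+h-1$, which we divide into $h$ dominoes. There are at most $m-3+E\le1.01m$ dominoes. At most $2E\le0.02m$ of them are \emph{tall}, meaning that their hair has height at least two.

It suffices to travel from $0$ to a position at least $b_1$, landing only at unblocked positions. If $E\le1$, Lemma~\ref{domino} does this. Let $E\ge2$. We then allow one \emph{slip}: we land at a position $x$ in no tall domino and resume from $x-2$. After a slip, every uncovered hair still has $u-h$ beyond the current position.

Orient $P_1$ so that at most half of the dominoes lie entirely beyond $b_1/2$. Call a jump \emph{large} if its length is at least $1.1m$, and \emph{small} otherwise. There are at least $0.55m-1$ small jumps, and the large jumps have total length at least $0.69m^2$. Thus at least $0.09m$ large jumps are unused while the position $x$ is at most $b_1/2$. During this period, we make one large jump to an unblocked position whenever possible.

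If this is impossible, then $(x,x+2m]$ meets at least $0.09m$ dominoes. Every move will advance by at least $m$, so this happens fewer than $40$ times. In that event, fix an unused large jump $A$. If possible, make a small jump $a$ and then the jump $A$, with both landing points unblocked.

Suppose that this too is impossible. Each unused small jump $a$ then determines a domino containing $x+a$ or $x+a+A$, and these dominoes are distinct. So at least $0.54m$ dominoes lie ahead. If there is an $a$ for which $x+a$ is unblocked and $x+a+A$ is in no tall domino, use the largest such $a$, followed by $A$ and a slip. If there is none, make a large jump that avoids the tall dominoes, and slip. In both cases we pass all but $0.02m+O(1)$ of the dominoes just counted. At most $0.49m$ dominoes remain ahead, so no second slip is needed.

Once we pass $b_1/2$, at least $0.54m$ jumps are unused and at most $0.51m$ dominoes lie ahead. Lemma~\ref{domino} completes the journey, which ends at a position at least $m^2-2\ge b_1$.
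\end{proof}

\subsection{Large excess}

The next lemma is a form of the usual greedy bound for path forests; compare~\cite{BL,TT1}.

\begin{lemma}\label{walks}
Let $R\subseteq\{0,\ldots,m-1\}$ contain $0,\ldots,s-1$, and let $4mW\le s^2$. Suppose that $W$ walks have at most $\sum_{r\in R}(2r+1)-2sW$ terms in total. Then they can be covered by balls with distinct radii in $R$.
\end{lemma}

\begin{proof}
Use each radius $r\ge s$ on the next $2r+1$ terms of a walk that still has that many. Either all these radii are used, or fewer than $2mW$ terms remain. In both cases at most $s^2-2sW$ terms remain. Now use the radii below $s$ on unfinished walks. They have volume $s^2$, and each walk wastes less than $2s$.
\end{proof}

\begin{proposition}\label{large}
If $\eps$ is sufficiently small, $m$ is large, $E\ge m/100$, and Proposition~\ref{dich}(i) holds, then $T$ is $m$-burnable.
\end{proposition}

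\begin{proof}
For $0<\delta\le\delta_0=10^{-5}$, let $t(\delta)$ count the paths with $b_i\ge\delta m$. Their union is a subtree $H_\delta$ whose hairs have height less than $\delta m$. Let $M_\delta$ be the number of vertices outside $H_\delta$, and let $E_\delta=\sum_{b_i<\delta m}(b_i-1)$. Then
\[
 M_\delta\le E_\delta+m,\qquad |V(H_\delta)|=m^2-E_\delta+t(\delta)-1.
\]
Let $H^*$ be the subtree in (i). On each path counted by $t(\delta)$, take the last $\lceil\delta m\rceil$ vertices and all their descendants. These sets are disjoint, and each avoids $H^*$ or contains a leaf of $H^*$. Also, a vertex of $H^*$ in a hair lies less than $\delta m$ above a leaf of $H^*$. Hence
\begin{equation}\label{few}
 t(\delta)\le2\eps m/\delta,\qquad M_\delta\le2\eps m^2.
\end{equation}

\step{Step 1. Choice of scale.}
Put $N(\delta)=\delta m\,t(\delta)$. We find $\delta$, bounded below by a positive absolute constant, and fewer than $t(\delta)$ \emph{junction balls} with distinct radii below $m/10$, such that
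\begin{equation}\label{credit}
 E_\delta+G\ge300N(\delta).
\end{equation}
Here $G\ge0$ is the number of vertices of $H_\delta$ in these balls minus their total volume. If $t(\delta_0)=1$, take $\delta=\delta_0$ and no balls.

Otherwise put $t_0=t(\delta_0)-1$ and $\rho=\lfloor\delta_0m/10\rfloor$. Consider the vertices at which the $t_0$ paths other than $P_1$ are attached. Each has three directions of length at least $2\rho$ in $H_{\delta_0}$. Choose a maximal set of $q$ of these vertices with pairwise distances greater than $4\rho$. If $q\ge t_0/100$, center balls there with distinct radii in $[\rho,2\rho]$. They are disjoint, and each covers at least $\rho$ vertices more than its volume. If $q<t_0/100$, use distinct radii in $[5\rho,6\rho]$. These balls cover $\rho$ vertices of each of the $t_0$ paths and have volume at most $13\rho t_0/100$. In both cases $G\ge N(\delta_0)/3000$.

Let $\delta_j=2^{-j}\delta_0$ for $j\le J=2\cdot10^9$. If $N(\delta_j)\le10^{-6}N(\delta_0)$ for some $j$, take $\delta=\delta_j$ and the balls above. Otherwise the paths with $\delta_Jm\le b_i<\delta_0m$ contain at least
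\[
 \sum_{j=1}^J\bigl(N(\delta_j)-N(\delta_{j-1})/2\bigr)\ge600N(\delta_0)
\]
vertices. Then \eqref{credit} holds with $\delta=\delta_0$ and no balls.

Write $H,t,M$ for $H_\delta,t(\delta),M_\delta$, and put $s=\lceil\delta m\rceil$. The vertices of $H$ outside the junction balls form at most $2t$ \emph{segments} of the paths $P_i$. Indeed, the lower end of a segment is a leaf or the parent of the top vertex of a ball. The segments have $L\ge m^2/2$ vertices in total, since the balls stay within distance $m$ of the branch vertices of $H$. Increase each junction radius by $s$, so that all hairs not based on segments are covered. The unused radii have volume
\[
 V\ge L+E_\delta+G-t-2st\ge L.
\]

\step{Step 2. A random layout.}
Reserve the radii below $s$, and also $8t$ unused radii from each interval $[is,(i+1)s)$ with $1\le i\le m/(2s)+3$. By \eqref{few}, this is possible and reserves volume at most $\delta m^2$. Concatenate the segments into a cycle with $L$ vertices. Choose a maximal set of unused, unreserved radii with volume at most $L$. Lay the corresponding intervals consecutively on the cycle, from a uniformly random starting point. They leave a \emph{gap} of at most $\delta m^2$ vertices.

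A hair is \emph{missed} if its base is in the gap. A hair of height $h$ is \emph{cut} if its base lies in an interval that does not extend $h$ steps to both sides of it. These events have probabilities at most $2\delta$ and $4h/m\le4\delta$. By Markov's inequality, some layout has at most $12M/m$ cut hairs and at most $12\delta M$ vertices in missed or cut hairs. Fix this layout.

Each interval that contains no end of a segment is realized by a ball of $T$. That ball covers the uncut hairs based in the interval. Withdraw the other intervals and return their radii. They split into at most $4t$ subpaths of segments, each with fewer than $2m$ vertices. Cover each half of such a subpath, with its hairs, by a reserved ball. Its volume need exceed the order of the half by at most $6s+1$.

\step{Step 3. The remainder.}
The gap splits into at most $2t+1$ paths. Traverse each of them, with its hairs, by one walk, and traverse each cut hair by one walk. This gives $W\le3t+12M/m$ walks. Their total number of terms exceeds the size of the gap by at most $24\delta M$. The unused volume therefore exceeds the number of terms by at least
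\[
 E_\delta+G-t-2st-8t(6s+1)-24\delta M.
\]
This is at least $2sW$ provided that $E_\delta+G\ge60\delta mt+50\delta M$. The latter inequality follows from \eqref{credit} and $M\le E_\delta+m$. Finally, \eqref{few} gives $4mW\le s^2$, so Lemma~\ref{walks} finishes the cover.
\end{proof}

\section{Trees with many long legs}\label{s4}

From now on, $T$ is admissible and satisfies Proposition~\ref{dich}(ii). The legs counted there, and their leaves, are called \emph{long}. Put $\theta=10^{-3}$ if every leg has length at least $0.9995m$, and put $\theta=10^{-6}$ otherwise. Set
\[
 g=100/\theta,\qquad r=\lfloor(1-\theta)m\rfloor,\qquad \rho=\lceil(1-3\theta)m\rceil.
\]
We take $\eps$ sufficiently small in terms of $\theta$. A leaf is \emph{good} if its leg has length at least $(1-\theta/2)m$.

\subsection{Cells and territories}

Choose a long leaf as the first \emph{anchor}, and root $T$ at the vertex at distance $r$ from it. For an anchor $x$, let $c_x$ be its $r$th ancestor, and call $B(c_x,r)$ its \emph{cell}. While some vertex lies in no cell, make a deepest such vertex an anchor. This standard greedy construction gives anchors with pairwise distances greater than $2r$. Every good leaf $x$ is an anchor, and its cell is $B(x,2r)$. An anchor that is not a leaf has another anchor below it. Let $L$ anchors be leaves, and let $K$ be the number of the others.

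Start with $k=m$. While two unmerged anchors satisfy $d(c_x,c_{x'})\le2(k-1-r)$, \emph{merge} them: cover both cells by one ball of radius $k-1$, and decrease $k$ by one. Suppose that there are $t$ merges, and from now on let $k=m-t$. The radii $0,\ldots,k-1$ are still available. Let $k-D$ anchors be unmerged, so that
\begin{equation}\label{D}
 D=m-L-K+t.
\end{equation}
For leaves $x,x'$, put $e(x,x')=d(x,x')-2k$. Distinct unmerged good leaves satisfy $e\ge-1$.

Mark the last $\lceil(1-\eps)m\rceil$ vertices of every long leg. At most $3\eps m^2$ vertices are unmarked. The paths from the anchors $x$ to $c_x$ are disjoint. Apart from those of long leaves, at most one contains a marked vertex. Hence at most $4\eps m$ anchors are not long leaves. Two long leaves cannot be merged once $k\le(1-\eps)m$. It follows that $t\le6\eps m$ and $D\le7\eps m$.

The \emph{territory} of an unmerged anchor consists of the first $k$ vertices on its path to the root. Territories are disjoint. Indeed, if two first meet at distances $a,b\le k-1$ from their anchors, then $a+b>2r$, and the centers of the cells are within $|a-r|+|b-r|\le2(k-1-r)$ of each other. In particular, at most one territory is cut short by the root, and it loses at most $\theta m$ vertices.

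We also choose some \emph{auxiliary paths}. For each merged anchor, take $\rho$ vertices going upward from it. For each anchor that is not a leaf, take a path of $\rho$ vertices just below it. If $\theta=10^{-6}$ and $L=m-1$, then all leaves are anchors, and one has a leg of length $b<0.9995m$. From the top of this leg, take $\rho-b\ge0.0004m$ vertices down another branch; that branch is long enough because it contains an anchor. Each auxiliary path lies within distance $\rho$ of its anchor. These paths are therefore disjoint from each other and from the territories. Call the remaining vertices \emph{free}, and let $Z$ be their number.

\begin{lemma}\label{cases}
One of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $D\ge2$ and $Z\le(1+6\theta)(D+1)m$.
\item $D=1$, and either $Z\le1.01m$, or $\theta=10^{-6}$ and $Z\le1.9997m$.
\item $D=0$, $K=1$, and $Z\le0.004m$.
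\item $D=1$, $K=0$, and $Z\le2.001m$.
\end{enumerate}
In \textup{(III)} and \textup{(IV)}, we have $k=m$ and $\ell=m-1$, and all leaves are good unmerged anchors.
\end{lemma}

\begin{proof}
Since $L\le m-1$, equation \eqref{D} gives $t\le D+K-1$. Counting vertices, we obtain
\begin{align*}
 0\le Z&\le m^2+m-(k-D)k+\theta m-(2t+K)\rho\\
 &\le Dk+(1+\theta)m+6\theta(D-1)m-(1-9\theta)Km.
\end{align*}
Together with $K\ge1-D$, this shows that $D\ge0$, and that $D=0$ forces $K=1$. It also gives (I) when $D\ge2$ and (II) when $D=1$ and $K\ge1$. In the remaining cases $D+K=1$, so $t=0$ and $L=m-1$. If $\theta=10^{-3}$, we get (III) or (IV). If $\theta=10^{-6}$, the last auxiliary path lowers the bound by $0.0004m$. This excludes $D=0$ and gives (II) for $D=1$.
\end{proof}

\subsection{Groups of leaves}

Put $A=g^2(D+1)\le8g^2\eps m$ and $y_0=Z/m+4\theta(D+1)$. A \emph{group} is a set of between $g$ and $3g$ unmerged good leaves. The \emph{excess} of a group $\Gamma$ is the order of the subtree that it spans, minus $k|\Gamma|$. It is nonnegative, because the balls of radius $k-1$ about these leaves are disjoint. The group is \emph{compact} if its excess is at most $g(D+1)|\Gamma|$, and \emph{lean} if its excess is at most $y_0|\Gamma|$. Lean groups are compact.

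\begin{lemma}\label{groups}
There is a family of disjoint compact groups that contains at least $(1-0.06\theta)m$ leaves and at least $\theta m/(6g)$ lean groups. Any two leaves of a compact group satisfy $e\le9A$. Every lean group has two leaves with $e\le2\lfloor y_0\rfloor$.
\end{lemma}

\begin{proof}
Call an unmerged good leaf \emph{regular} if its territory has $k$ vertices. There are at least $(1-14\eps)m$ regular leaves and at most $4\eps m+1$ other unmerged anchors. For each of the latter anchors $x$, its \emph{window} consists of the vertices of its territory at distance greater than $2r-k-A$ from $x$ and greater than $k-r-A$ from $c_x$. A window is a union of at most two paths and has at most $3A$ vertices.

Let $\Phi$ be the forest induced by the free vertices, the windows, and the territories of regular leaves. Every vertex outside $\Phi$ is within $2r-k-A$ of a nonregular anchor, or within $k-r-A$ of the center of an unmerged one. It is therefore at distance at least $k+A-1$ from every regular leaf.

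Consider a component of $\Phi$ that contains a regular leaf, but neither the root nor a window vertex. Above its highest territory there are at least $A-1$ free vertices of the component. Hence at most $3+8\eps m+Z/(A-1)$ components contain regular leaves. Discard those with fewer than $g$ regular leaves, and partition the others into edge-disjoint subtrees with between $g$ and $3g$ regular leaves each. Since $Z\le2(D+1)m$, the resulting groups contain at least $(1-\theta/40)m$ leaves. Their total excess is at most
\[
 Z+3A(4\eps m+1)+m/g\le Z+\theta(D+1)m.
\]
Thus at most $3m/g$ leaves lie in noncompact groups. As $y_0\le3(D+1)$, at most $(1-\theta)m$ leaves lie in nonlean groups. This proves the first assertion.

Any two leaves of a group are consecutive on some closed walk that traverses each edge of its subtree twice. The values of $e$ for consecutive leaves are at least $-1$, and their sum is at most twice the excess. This gives $e\le9A$ in a compact group. In a lean group, the balls of radius $k+\lfloor y_0\rfloor$ about the leaves cannot be disjoint, which gives the last assertion.
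\end{proof}

We fix this family. A \emph{fork} at $v$ is a branch with exactly two leaves. If its legs have lengths $k+\alpha\le k+\beta$ and meet at distance $s\ge1$ from $v$, then it has $2k+\alpha+\beta+s$ vertices.

\begin{lemma}\label{core}
Suppose that $(y-y_0)g>10y$. In every lean group, some leaves span a rooted subtree with a vertex $v$ such that the branches below $v$ are legs or forks and contain at least three leaves in total. These legs, and the legs of the forks, are shorter than $k+y$, and each fork has $\alpha+\beta+s<2y$. If $y=a+1/5$ for an integer $a$, and all branches below $v$ are legs of length $k+a$, then there are at least five of them.
\end{lemma}

\begin{proof}
For a subtree spanned by $j\ge2$ leaves of the group, consider $j(k+y)$ minus its order. This quantity is at most $jy$, and initially it exceeds $10y$. At vertices of degree at least three, repeatedly delete any branch with $i\le4$ leaves and at least $i(k+y)$ vertices. The quantity does not decrease, so more than ten leaves remain. Root the resulting tree at a leaf, and let $v$ be a lowest vertex with at least three leaves below it. In the last situation of the lemma, at most four legs would form, with the path above $v$, a branch that should have been deleted.
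\end{proof}

\subsection{Completing a partial cover}

\begin{lemma}\label{team}
Let $x_0,\ldots,x_q$ be good leaves, where $q\ge1$, and let $0\le h_i\le\theta m/2$ be integers. Suppose that a vertex $c$ satisfies $d(c,x_i)\le k-j+h_i$ for all $i$. Then $B(c,k-j)$ covers their cells, except for at most the last $h_i$ vertices of each leg. Such a vertex exists if
\begin{equation}\label{helly}
 e(x_i,x_{i'})\le h_i+h_{i'}-2j\qquad(i\ne i').
\end{equation}
\end{lemma}

\begin{proof}
Put $R=k-j$, and let $x$ be one of the leaves. Its leg has length $b\ge r+\theta m/2$. If $c$ is outside this leg, every vertex of the cell outside the leg is within $d(c,x)+2r-2b\le R$ of $c$. If $c$ is on the leg, the condition at another leaf gives $d(c,x)\ge2r-R$. Then every vertex of the cell beyond $c$ is within $R$ of $c$. The last assertion is the Helly property.
\end{proof}

We call these leaves a \emph{team} with \emph{center radius} $k-j$. A further ball of radius $p$ at the end of a leg, called a \emph{tip}, supplies $h_i=2p+1$. A leaf without a tip has $h_i=0$.

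\begin{definition}
Let $J\ge0$ and $\lambda\ge-1$, with $J+\lambda\le30\eps m$. A \emph{start} with \emph{lead} $\lambda$ is a cover of the cells of $2J+\lambda+1-D$ unmerged anchors by balls with distinct radii from
$\{0,\ldots,J+\lambda\}\cup\{k-J,\ldots,k-1\}$.
\end{definition}

The empty cover is a start with $J=0$ and lead $D-1$. After any start, the number of radii outside these two ranges equals the number of remaining anchors.

\begin{proposition}\label{finish}
Suppose that there is a start with lead $\lambda$, and that at least a quarter of the lean groups have two leaves with $e\le2\lambda+1$. Then $T$ is $m$-burnable.
\end{proposition}

\begin{proof}
Choose $a=9A+1$ of these groups that are untouched by the start, and index them by $j=J+1,\ldots,J+a$. In group $j$, take the given two leaves and any third leaf. They form a team with center radius $k-j$, in which the second and third leaves have tips $j+\lambda$ and $j+\lambda+a$. Condition \eqref{helly} holds. We have now used the $J+a$ largest radii and all radii up to $J+\lambda+2a$.

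Process the untouched compact groups one at a time. Each is a team with the largest unused radius $k-j$ as its center radius. One leaf has no tip, and the others receive the smallest unused radii. These radii are at least $j+9A$, so \eqref{helly} holds with $h_i=2j+9A\le\theta m/2$ for the leaves with tips.

Each anchor has used one radius. By Lemma~\ref{groups}, the center radii and the remaining anchors together number at most $0.06\theta m+m/g+O(g^3\eps m)\le\theta m/10$. Hence all unused radii are at least $r$, and each covers one remaining cell.
\end{proof}

\section{Construction of starts and the proof of the main theorem}\label{s5}

For leaves $x_i,x_j$, we abbreviate $e(x_i,x_j)$ to $e_{ij}$.

\subsection{The cases with slack}

\begin{lemma}\label{slack}
In cases \textup{(I)} and \textup{(II)} of Lemma~\ref{cases}, $T$ is $m$-burnable.
\end{lemma}

\begin{proof}
If a quarter of the lean groups have a pair with $e\le2D-1$, use the empty start. Otherwise consider a lean group in which all pairs have $e\ge2D$. The bounds on $Z$ allow us to apply Lemma~\ref{core} with $y=(3D+1)/2$. Each leg has length at most $k+3D/2$, and each fork has $2D\le\alpha+\beta$ and $\alpha+\beta+s\le3D$. We claim that there are three leaves with
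\begin{equation}\label{triple}
 e_{01}\le4D-2,\qquad e_{02},e_{12}\le4D.
\end{equation}
Three legs at $v$ have this property. If there is a fork, choose one with $\alpha$ largest, and let $x_0,x_1$ be its leaves. Here $\alpha\ge D/2$. Every other branch below $v$ has a leaf $x_2$ within $k+D+\alpha$ of $v$. For a leg this is immediate, and for another fork it follows from $\alpha'+s'\le3D-\beta'\le D+\alpha'$. Since $\beta+s\le3D-\alpha$, we obtain \eqref{triple}.

Take such triples from $D$ groups. For $1\le j\le D$, give the $j$th triple center radius $k-j$ and tips $D-j$, $D+2j-2$, and $D+2j-1$. Condition \eqref{helly} follows from \eqref{triple}. This is a start with lead $2D-1$. Proposition~\ref{finish} applies because $e_{01}\le4D-2$.
\end{proof}

\subsection{One anchor that is not a leaf}

\begin{lemma}\label{inner}
In case \textup{(III)}, $T$ is $m$-burnable.
\end{lemma}

\begin{proof}
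Here $n=m^2+m-3$ and $y_0\le0.01$. Every lean group has a pair with $e\le0$, so a start with lead $0$ suffices. If a quarter of the lean groups have a pair with $e=-1$, the empty start suffices. Otherwise apply Lemma~\ref{core}, with $y=1/5$, to a lean group in which $e\ge0$. Forks are impossible. We obtain a vertex $h$ and five \emph{hub leaves} at distance $m$ from $h$, in distinct branches at $h$.

Let $u$ be the anchor that is not a leaf. Among the leaves in branches at $u$ not containing $h$, let $x^-$ be nearest to $u$. Let $P$ be the path from $x^-$ through $u$ and $h$ to a hub leaf $x^+$. Number its vertices by distance from $x^-$. Let $I$ be the part of $P$ within $2r-m$ of $u$.

The balls $B(x,m-1)$ about the leaves are disjoint, and at most $2m-3$ vertices lie outside them. The path $I$ accounts for all but $4\theta m+1$ of these vertices. Moving away from $u$, we see that every vertex outside $I$ is within $2r$ of a leaf, and so lies in the cell of a leaf. We may therefore replace the cell of $u$ by $I$.

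Let $x_0,\ldots,x_{q-1}$ be the leaves other than $x^\pm$ at distance less than $m$ from $P$, in order along $P$. Write their distances as $m-1-w_i$. By the choice of $x^-$, they are all attached beyond $I$. Put $x_q=x^+$, and let $x_{q+1},x_{q+2}$ be other hub leaves in branches at $h$ not containing $u$. Set $w_i=0$ for $i\ge q$, and put $p_i=d(x^-,x_i)-(m-1)$.

For $i<q$, the ball $B(x_i,m-1)$ meets $P$ in the positions $p_i,\ldots,p_i+2w_i$. Hence $p_{i+1}\ge p_i+2w_i+1$. Counting $P$ and the parts of the balls outside $P$ gives
\[
 n\ge p_q+m+(m-3)m-\sum_{i<q}(w_i+1).
\]
Put $z=3m-3-p_0$. These inequalities imply, for every $j$, that
\begin{equation}\label{trace}
 p_j\le3m-3+\sum_{i<j}(w_i+1),\qquad \sum_{i<j}w_i\le z.
\end{equation}

Suppose that $z\ge3$. The path from $x^-$ to $x_0$ has at most $4m-6$ vertices. Balls of radii $m-1$ and $m-3$ cover it, together with the cells of its ends. Four hub leaves other than $x_0$ form a team with center radius $m-2$ and tips $0,1,2,3$. This is a start with $J=3$ and lead $0$.

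Suppose that $z\le2$. Cover the positions $0,\ldots,2m-4$, and the cell of $x^-$, by the ball of radius $m-2$. Let $c$ be the vertex in position $3m-4$. If $c$ lies on the path from $x^-$ to $x_j$, then \eqref{trace} gives $d(c,x_j)\le m+j+\sum_{i<j}w_i$. Otherwise $d(c,x_j)\le m$ for $j<q$, and $d(c,x_j)\le m+2$ for $j>q$. Thus $d(c,x_j)\le m+2j$ for $j=0,1,2$, unless $w_0=2$. Apart from this exception, $x_0,x_1,x_2$ form a team at $c$ with center radius $m-1$ and tips $0,1,2$. Its center ball covers the rest of $I$.

If $w_0=2$, then $z=2$. Move $c$ to position $3m-3$. Its distances to $x_0,x_1,x_2$ are now at most $m-3$, $m+2$, and $m+3$. The leaf $x_0$ needs no tip, and the ball of radius $0$ covers position $2m-3$. In both cases we have a start with $J=2$ and lead $0$.
\end{proof}

\subsection{The tight case}

Assume that case (IV) holds. A pair of leaves is \emph{close} if $e\le1$.

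\begin{definition}
A \emph{chain} of length $s\ge1$ consists of a leaf $x_0$ and steps $q=1,\ldots,s$. Each step is either a leaf $x_q$, called a \emph{direct step}, or a close pair. All leaves are distinct, the first step is direct, and $e_{pq}\le2(p+q)$ whenever $x_p$ and $x_q$ are distinct and defined. Let $\tau$ be the number of direct steps. The chain is \emph{strict} if $e_{0q}\le2q-1$ for all direct steps $q$. It is \emph{winning} if $\tau\ge3$, or if it is strict and $\tau=2$.
\end{definition}

A chain of length $o(m)$ gives a start with lead $\tau-1$. The leaves $x_q$, including $x_0$, form a team with center radius $m-1$ and tips $q$. The $i$th close pair, occurring at step $q\ge i+1$, forms a team with center radius $m-i-1$ and one tip $q$. A strict chain does not need the tip $0$.

For a chain and a vertex $w$, put
\[
 \nu=\max_p\bigl(d(w,x_p)-m-2p\bigr),\qquad R=2s+2-\nu.
\]
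We call $R$ the \emph{reach} at $w$. A new leaf at distance $m+\gamma$ from $w$ can be appended as a direct step if $\gamma\le R$. Strictness is preserved if $\gamma<R$. Appending a close pair increases the reach by two.

Let $F$ be the union of the paths from $w$ to a nonempty set $X$ of leaves, with $w$ removed. Regard $w$ as its root, and put $\Delta(F)=(m+2)|X|-|F|$. Call $F$ \emph{reduced} if, at every vertex with at least two children, each branch below that vertex has $\Delta\ge1$. Deleting branches with $\Delta\le0$ makes $F$ reduced without decreasing $\Delta(F)$.

\begin{lemma}\label{chain}
Suppose that $e\ge0$ for all pairs of leaves. Let $F$ be reduced and have at least two leaves. Put $\varphi=1$ if $F$ contains a close pair, and $\varphi=0$ otherwise. Then $F$ contains a chain of length $O(\sqrt m)$ that is winning or satisfies
\begin{equation}\label{inv}
 \nu+\Delta(F)\le s+2+\varphi,\qquad\text{that is,}\qquad R\ge\Delta(F)+s-\varphi.
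\end{equation}
\end{lemma}

\begin{proof}
We construct the chain from the leaves upward, stopping if we find a winning chain. Call a chain \emph{plain} if $\tau=1$ and $e_{01}=2$. For plain chains we maintain \eqref{inv} with $\varphi$ replaced by $0$. Moving the root up an unbranched path does not change $\nu+\Delta$. We may thus assume that $w$ has at least two children.

\step{Case 1. All branches below $w$ are paths.}
Write their lengths as $m+\gamma_0\le\cdots\le m+\gamma_s$. Then $\gamma_s\le1$ and $\gamma_0+\gamma_1\ge0$. Their leaves, in this order, form a chain, which is winning if $s\ge3$. We have $\nu=\gamma_0$ and $\nu+\Delta=2s+2-\sum_{p\ge1}\gamma_p$. This proves the required inequality unless $\gamma_0=\gamma_1=0$. In that case the chain is strict. It is winning if $s=2$, and it satisfies \eqref{inv} with $\varphi=1$ if $s=1$. Note that a plain chain arises only from two paths of length $m+1$.

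\step{Case 2. Some branch has at least two leaves.}
Among these branches, begin with one whose chain has the largest reach at $w$. We add the other branches one at a time, leaving the paths until last. By \eqref{inv}, we always have $R\ge s\ge1$.

Let another branch have a chain with parameters $s',\nu',R'$ and deficiency $\Delta'\ge1$. Then $R'\le R$. If $\nu'\le R$, append its first two leaves as direct steps and win. Otherwise $\nu'>R'$, so $\nu'\ge s'+2$. By \eqref{inv}, we have $\Delta'=1$ and $\nu'=s'+2$; moreover, the branch contains a close pair and its chain is not plain. We \emph{absorb} the branch by appending this pair. Both $s$ and $\Delta$ increase by one, so the inequality is preserved. The absorbed branch has $R'=s'\ge1$. It also has at least $s'\ge R-1\ge s-1$ leaves, measured with the values of $R$ and $s$ before absorption. The absorbed branches are disjoint, so all chain lengths are $O(\sqrt m)$.

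Now add a path of length $m+\gamma$, where $\gamma\le1\le R$. Appending its leaf wins if $\tau=2$. It also wins if $\tau=1$, the chain is strict, and $\gamma\le0$. If $\gamma=1$, it preserves \eqref{inv}. It remains to consider a plain chain and $\gamma\le0$. Here $x_0$ and $x_1$ are both at distance $m+\nu$ from $w$, and $2\le\nu\le s+1$.

If $s=1$, then $\nu=2$ and $\Delta=1$. Use the new leaf, followed by $x_0,x_1$, as a new chain. It is winning if $\gamma<0$. If $\gamma=0$, it has $\nu=0$, $\Delta=3$, and length two, so \eqref{inv} holds.

If $s\ge2$ and $\gamma=0$, append the leaf. Then \eqref{inv} holds with $\varphi=1$. Finally, let $s\ge2$ and $\gamma<0$. Choose one of the $s-1$ absorbed branches. It is attached within $\nu-2\le s-1$ of $w$. Append the other $s-2$ close pairs to its chain. The reach at $w$ becomes at least $1+2(s-2)-(s-1)\ge0>\gamma$. This chain is not plain, so appending the new leaf wins.
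\end{proof}

\begin{lemma}\label{tight}
In case \textup{(IV)}, $T$ is $m$-burnable.
\end{lemma}

\begin{proof}
Here $n=m^2+m-3$ and $y_0\le2.01$. If a quarter of the lean groups contain a close pair, use the empty start. Otherwise apply Lemma~\ref{core}, with $y=11/5$, to each lean group without a close pair. Its legs have length at most $m+2$. Its forks have $\alpha+\beta\ge2$ and $\alpha+\beta+s\le4$, so $\alpha+s\le3$ and $\beta+s\le4$. We obtain either three leaves with
\begin{equation}\label{367}
 e_{01}\in\{2,3\},\qquad e_{02}\le6,\qquad e_{12}\le7,
\end{equation}
or a \emph{hub}: a vertex with five leaves at distance $m+2$, in distinct branches.

Every lean group has a pair with $e\le4$, so a start with lead at least $2$ suffices. If $T$ has no hub, then three quarters of the lean groups satisfy \eqref{367}, and lead at least $1$ suffices.

Suppose that some pair has $e=-1$. It is a team with center radius $m-1$ and one tip $0$. Add a disjoint team with center radius $m-2$. If there is a hub, use four of its leaves with tips $1,2,3,4$. Otherwise use a triple from \eqref{367} with tips $1,2,3$. The lead is $2$ or $1$, as required. We may now assume that $e\ge0$ for all pairs.

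\step{Case 1. There is a hub $h$.}
The values of $\Delta$ on the branches at $h$ sum to $(m+2)(m-1)-(n-1)=2$. Hence a union of at most two branches has $\Delta\ge2$, and three hub leaves lie outside it. Reduce this union. If one leaf remains, it is within $m$ of $h$, and the three hub leaves extend it to a chain with $\tau=3$. Otherwise apply Lemma~\ref{chain}. A chain satisfying \eqref{inv} has reach at least $2$, and we append two hub leaves to get $\tau\ge3$.

Every chain with $\tau\ge3$ gives lead at least $2$. A strict chain with $\tau=2$ and length $s$ uses $s-1$ center radii and leaves the tip $0$ unused. Add the three hub leaves as a team with center radius $m-s$ and tips $0,s+1,s+2$. This also gives lead $2$.

\step{Case 2. There is no hub.}
We need a chain with $\tau\ge2$. Take a triple from \eqref{367}. If $T$ has a close pair, choose the triple disjoint from it. If in addition $e_{01}=2$, then $x_0$, $x_1$, the close pair, and $x_2$ form the required chain.

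We may therefore assume that $e=e_{01}$ equals $3$, or that it equals $2$ and $T$ has no close pair. The path from $x_0$ to $x_1$ has $2m+e+1$ vertices. The values of $\Delta$ on the components outside it sum to $e-2$, so one component has $\Delta\ge e-2$. Let it be attached at $w$, and write the distances from $w$ to the ends of the path as $m+\alpha\le m+\beta$. Then $\alpha+\beta=e$ and $\alpha\le1$.

Reduce this component. If at least two leaves remain, Lemma~\ref{chain} gives a winning chain or a chain with reach at least $1$. In the latter case, append the nearer end of the path. Otherwise one leaf remains, at distance $m+\gamma$ from $w$, where $\gamma\le4-e$. If $e=3$, then $\gamma\le1$ and $\beta\le4$. The nearer end, this leaf, and the farther end form a chain. If $e=2$, then $\gamma\le2$ and $\beta\le2$. The nearer end, the farther end, and this leaf form a chain. In all cases $\tau\ge2$, and Proposition~\ref{finish} applies.
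\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\eps$ small enough for Proposition~\ref{large} and for Sections~\ref{s4} and~\ref{s5}, with both values of $\theta$. Let $m$ be large, and suppose that an admissible tree is not $m$-burnable. One of the alternatives of Proposition~\ref{dich} holds. Propositions~\ref{small} and~\ref{large} exclude the first. Lemmas~\ref{cases}, \ref{slack}, \ref{inner}, and~\ref{tight} exclude the second.
\end{proof}

\end{document}
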